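\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Real}{\mathrm{Re}\,}

\title{\bf Non-Standard Neutrino Interactions with Matter\\ to All Orders in Electroweak Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Heavy messengers which induce no interactions of four charged fermions are known to give non-standard neutrino interactions (NSIs) with matter of at most ${\cal O}(10^{-2})$, provided that one stops at dimension 8 and forbids cancellations between messengers. We remove both conditions. For any set of scalar, vector and fermionic messengers and any Higgs sector we derive closed tree-level bounds, assuming only that the charged fermions keep their Standard Model amplitudes and SU(2)$_\mathrm{L}$ quantum numbers. If the neutrinos mix only with sterile states, whose new interactions are of at most Fermi strength, the messenger-induced NSIs are below $6.3\cdot10^{-3}$ for right-handed electrons and quarks and below $3.7\cdot10^{-2}$ for left-handed electrons, with all tree-level cancellations allowed. We then relax each assumption. If the charged-fermion amplitudes cancel only at low energy, the NSIs with right-handed electrons and quarks are bounded by angular slopes in fermion pair production, to which all messengers contribute with the same sign. If the right-handed electron mixes with doublets, the bounds can be exceeded without tuning. We give a model in which custodial symmetry keeps all tree-level amplitudes of four charged fermions standard, lepton mixing is unitary, and matter NSIs arise with no charged-current NSIs at source or detector.
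\end{abstract}

\section{Introduction}

JUNO, DUNE and Hyper-Kamiokande will measure neutrino oscillations precisely enough that small changes of the matter potential become relevant. Such changes are described by non-standard neutrino interactions (NSIs) with matter \cite{Wolf}. They could reveal physics beyond the Standard Model (SM), but they could also bias the determination of the mass ordering and of the CP phase. It is therefore important to know how large they can be in a gauge invariant theory.

Gauge invariance tends to tie NSIs to interactions of four charged fermions, which are well tested. Operators of dimension 8 can break this link \cite{BR,DPRS}. Antusch, Baumann and Fern\'andez-Mart\'{\i}nez \cite{ABF} went through the tree-level diagrams of dimension 6 and 8 and kept those whose messengers induce no interactions of four charged fermions. Excluding cancellations between different messengers, they found that matter NSIs are at most ${\cal O}(10^{-2})$ and come with NSIs at the source or detector.

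Gavela, Hern\'andez, Ota and Winter \cite{GHOW} showed that large leptonic NSIs of dimension 8 are possible if two or more messengers are tuned against each other. Davidson and Sanz \cite{DS} pointed out that such a cancellation can leave behind derivative operators with four charged leptons, which they constrained with LEP2 data. Later work has treated radiative neutrino mass models \cite{Babu}, global fits at dimension 6 \cite{SMEFT}, and collider limits on simplified models, including a tuned one \cite{FL}. Cancellations, in particular those which might follow from a symmetry, are still listed as a main caveat of the bounds \cite{CSV}. Extending the enumeration of diagrams to higher dimension is impractical, since the lists are already very long at dimension 8 \cite{HS}.

In this study we avoid the enumeration. Electroweak symmetry breaking changes the mass matrices, whereas the couplings of two fermions to one boson remain exactly SU(2)$_\mathrm{L}$ invariant. We combine this fact with the positivity of four-fermion amplitudes \cite{Adams,Fuks,Li} and obtain three results which, to our knowledge, are new. The first is a set of bounds, Eqs.~(\ref{boundR}), (\ref{boundL}) and (\ref{qmax}), valid for every operator dimension and for arbitrary cancellations. The second is an inequality, Eq.~(\ref{tuned}), for the tuned models of the type found in \cite{GHOW}. The third is a model in which a symmetry provides the cancellation that is needed for larger NSIs.

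Section 2 defines the NSIs and expresses them through the couplings of a general theory. Section 3 states our restrictions. The bounds are derived and evaluated in section 4. In section 5 we relax the restrictions one at a time, and section 6 concludes.

\section{NSIs with matter}

We normalise the NSIs as
\begin{equation}
{\cal L}_{\rm NSI}=-2\sqrt2\,G_F\sum_f \eps^f_{\alpha\beta}\,(\bar\nu_{\mathrm L\alpha}\gamma^\mu\nu_{\mathrm L\beta})(\bar f\gamma_\mu f)\;,\qquad
f\in\{e_{\mathrm L,\mathrm R},u_{\mathrm L,\mathrm R},d_{\mathrm L,\mathrm R}\}\;.
\label{def}
\end{equation}
Here $G_F=g^2/(4\sqrt2M_W^2)=1/(\sqrt2v^2)$ with $v\simeq246$ GeV. It may differ from the constant $G_\mu$ measured in muon decay. The matter potential is $\sqrt2G_FN_e(\delta_{\alpha e}\delta_{\beta e}+\tilde\eps_{\alpha\beta})$ with $\tilde\eps=\sum_f (N_f/N_e)\,\eps^f$, where $N_f$ is the number density of electrons, up quarks or down quarks.

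Consider any renormalisable gauge theory containing the SM. We write all fermions as left-handed Weyl fields $\psi_a$, so that $e_\mathrm R$ is represented by $e^c$, and all bosons as real fields. Kinetic terms are canonical. The masses and Yukawa couplings of the SM fermions are neglected. A tree diagram with four external fermions contains only the vertices
\begin{equation}
{\cal L}=-\tfrac12\left(\phi_I\,Y^I_{ab}\,\psi_a\psi_b+\text{H.c.}\right)+V^A_\mu\,X^A_{ab}\,\psi_a^\dagger\bar\sigma^\mu\psi_b\;.
\end{equation}
We regard a fermion species as a vector in field space. For two species $x,y$, let $Y(x,y)$ and $X(x,y)$ be the vectors with components $Y^I_{ab}x_ay_b$ and $X^A_{ab}x_a^*y_b$. Gauge invariance means that
\begin{equation}
Y(Rx,Ry)=O\,Y(x,y)\;,\qquad X(Rx,Ry)=O\,X(x,y)
\label{inv}
\end{equation}
for every $R\in{}$SU(2)$_\mathrm{L}$, where the orthogonal matrix $O$ represents $R$ on the bosons. No vacuum expectation value enters Eq.~(\ref{inv}).

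The \emph{bosonic messengers} are the physical scalars and all vector mass eigenstates other than $\gamma$, $Z$, $W$ and the gluons. Goldstone bosons do not couple to two massless fermions. We denote by $K$ the squared mass matrix of the bosonic messengers, which has a vector block and a scalar block, and by $X'$ the components of $X$ along the messengers. It is convenient to combine the couplings into one vector,
\begin{equation}
\Gamma(x,y)=\big(X'(x,y),\;Y(x,y)/\sqrt2\big)\;.
\end{equation}

Integrating out a scalar with source $J$ gives $J^2/2m^2$, and a vector gives $-J_\mu J^\mu/2m^2$. With the Fierz identity $(x^\dagger\bar\sigma^\mu y)(z^\dagger\bar\sigma_\mu w)=2(x^\dagger z^\dagger)(yw)$, the coefficient of $-2\sqrt2G_F(x^\dagger\bar\sigma^\mu y)(f^\dagger\bar\sigma_\mu f)$, for $x,y$ orthogonal to $f$, is
\begin{align}
C_f(x,y)=\frac{v^2}{2}\Big[&\ip{X'(f,f)}{K^{-1}X'(x,y)}+\ip{X'(f,x)}{K^{-1}X'(f,y)}\nonumber\\
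&-\tfrac12\ip{Y(f,x)}{K^{-1}Y(f,y)}\Big]\;.
\label{C}
\end{align}
The brackets denote the Hermitian scalar product. Messenger exchange thus gives $\eps^f_{\alpha\beta}=\pm C_f(\nu_\alpha,\nu_\beta)$, with the lower sign for $f=e^c,u^c,d^c$. From now on $\eps^f$ stands for this contribution, and modified $W$ and $Z$ exchange is added in section \ref{sec:WZ}. Since Eq.~(\ref{C}) contains the exact masses and the exact light fermions, it sums the four-fermion operators with any number of Higgs fields.

\section{Strategy to constrain NSIs when cancellations are allowed}\label{sec:strategy}

We first ask whether bosonic messengers can cancel in the scattering $ab\to ab$ of two charged SM fermions. If all four helicities are left-handed, the messenger amplitude is a fixed spinor factor times
\begin{align}
{\cal F}_{ab}=\frac{v^2}{2}\Big[&\ip{X'(a,a)}{(K-t)^{-1}X'(b,b)}+\ip{X'(a,b)}{(K-u)^{-1}X'(a,b)}\nonumber\\
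&-\tfrac12\ip{Y(a,b)}{(K-s)^{-1}Y(a,b)}\Big]\;.
\label{F}
\end{align}
These are the diagrams of Eq.~(\ref{C}) with their momenta restored, and the formula also holds for $a=b$. The crossed process $a\bar a\to b\bar b$ at centre-of-mass energy $E$ has $t=E^2$, $s=-E^2(1+c)/2$ and $u=-E^2(1-c)/2$, where $c$ is the cosine of the scattering angle. The first term of Eq.~(\ref{F}) does not depend on $c$. The slope at right angles is therefore
\begin{equation}
D_{ab}(E)\equiv\frac{d{\cal F}_{ab}}{dc}\bigg|_{c=0}=\frac{v^2E^2}{4}\,\big\|(K+E^2/2)^{-1}\,\Gamma(a,b)\big\|^2\;.
\label{D}
\end{equation}
Scalars and vectors enter Eq.~(\ref{F}) with opposite signs, but they add in Eq.~(\ref{D}). This is a finite-energy form of the known positivity of dimension 8 derivative operators \cite{Adams}. Its immunity to cancellations has been emphasised in \cite{Fuks,Li}.

We work at tree level throughout. In section 4 we impose two \emph{restrictions}:
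\begin{itemize}
\item {\bf (R1) The amplitudes of four charged fermions are those of the SM.}\\
That is, the SM gauge bosons have their standard masses and couplings to the charged SM fermions, and the \emph{sum} of all other diagrams vanishes as a function of the momenta.
\item {\bf (R2) The charged SM fermions keep their SU(2)$_\mathrm{L}$ quantum numbers.}\\
That is, the light right-handed states are singlets, the light left-handed quarks form doublets, and the light left-handed leptons $\ell_\alpha$ are lower components of doublets.
\end{itemize}
The extensions retained in \cite{ABF} satisfy both. We assume nothing about the operator dimension, the Higgs sector, the number and representations of the messengers, or the mixing of the neutrinos.

Restriction (R1) implies $D_{ab}=0$, and Eq.~(\ref{D}) then gives
\begin{equation}
\Gamma(a,b)=0\qquad\text{for all charged SM fermions } a,b\;.
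\label{zero}
\end{equation}
The absence of each individual diagram with four charged fermions, which was a separate assumption in \cite{ABF}, therefore follows from (R1).

\section{Operators of arbitrary dimension for matter NSIs}

\subsection{Couplings allowed by gauge invariance}

We first show that $X'$ obeys Eq.~(\ref{inv}) by itself. By (R2) the SM quarks span an SU(2)$_\mathrm{L}$ invariant space, so the span of all vectors $X(q,q')$ is invariant under $O$. By Eq.~(\ref{zero}) this span lies in the space of the twelve SM gauge bosons. It fills that space, because the twelve SM generators are linearly independent on the quarks. The SM gauge bosons and their orthogonal complement, the vector messengers, are thus separately invariant.

Moreover, the photon couples to the electric charge $Q$ of every fermion. The coupling matrices of the SM gauge bosons must then include all $RQR^\dagger$, which span the isospin and hypercharge generators. Together with colour these exhaust the twelve dimensions. With the normalisation fixed by the quarks, $W$ and $Z$ therefore couple to \emph{all} fermions through $T_\pm$ and $T_3-Q\sin^2\theta_W$.

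Let $n_\alpha=T_+\ell_\alpha$ be the doublet partner of $\ell_\alpha$. The rotation $R_0=\exp(i\pi T_2)$ maps $\ell_\alpha$ to $n_\alpha$. Every matter fermion $f\neq e_\mathrm L$ is the image $f=R_0f'$ of a \emph{charged} fermion: $f'=f$ for the singlets, $f'=d_\mathrm L$ for $u_\mathrm L$, and $f'=-u_\mathrm L$ for $d_\mathrm L$. Hence
\begin{equation}
\Gamma(f,n_\alpha)=O\,\Gamma(f',\ell_\alpha)=0\qquad(f\neq e_\mathrm L)\;.
\label{ward1}
\end{equation}

For the left-handed leptons we use a general rotation, $R\ell_\alpha=\cos\omega\,\ell_\alpha+e^{i\varphi}\sin\omega\,n_\alpha$. By Eqs.~(\ref{inv}) and (\ref{zero}), $\Gamma(R\ell_\beta,R\ell_\alpha)$ vanishes for all $\omega$ and $\varphi$. Its term proportional to $e^{i\varphi}$ gives
\begin{equation}
X'(\ell_\beta,n_\alpha)=0\;,\qquad Y(\ell_\beta,n_\alpha)=-Y(\ell_\alpha,n_\beta)\;.
\label{ward2}
\end{equation}

The $n_\alpha$ need not be light. We split them into their projections on the three light neutrinos and on the heavy neutral fermions,
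\begin{equation}
n_\alpha=\nu_\alpha+h_\alpha\;,\qquad \Theta_{\alpha\beta}=\ip{h_\alpha}{h_\beta}\;,\qquad\theta_\alpha=\|h_\alpha\|\;.
\end{equation}
The matrix $\Theta$ measures the non-unitarity of lepton mixing and corresponds to $2\eta$ of \cite{Fit}. The $\nu_\alpha$ have the Gram matrix $1-\Theta$. Passing to the orthonormal basis $\hat\nu=\nu\,(1-\Theta)^{-1/2}$ multiplies $\eps^f$ by $(1-\Theta)^{-1/2}$ on both sides. We state the bounds for the $\nu_\alpha$ and neglect this relative correction of order $\Theta$ in the numerical values.

\subsection{Constraints on NSIs with right-handed electrons and with quarks}

The strength of the messenger interactions between $f$ and the heavy neutral fermions, in units of $2\sqrt2G_F$, is
\begin{equation}
r_f=\max_{\|h\|=1}\;\frac{v^2}{2}\,\big\|K^{-1/2}\,\Gamma(f,h)\big\|^2\;,
\label{r}
\end{equation}
where $h$ runs over all combinations of heavy neutral states. For one scalar with Yukawa coupling $y$ and mass $m$ we have $r_f=|y|^2v^2/4m^2=|y|^2(123~\text{GeV}/m)^2$. This parameter takes the place of $\hat\rho^{(f)}/(2\sqrt2G_F)$ in \cite{ABF}, whose benchmark corresponds to $r_f\simeq3$. For quarks the messengers are coloured, and $y=1$ with $m=1$ TeV gives $r_f=0.015$.

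The first term of Eq.~(\ref{C}) vanishes by Eq.~(\ref{zero}). In the other two, Eq.~(\ref{ward1}) allows us to substitute $\Gamma(f,\nu_\alpha)=-\Gamma(f,h_\alpha)$. The Cauchy--Schwarz inequality then yields
\begin{equation}
\boxed{\;|\eps^f_{\alpha\beta}|\le r_f\,\theta_\alpha\theta_\beta\qquad(f\neq e_\mathrm L)\;}
\label{boundR}
\end{equation}
A bound of this form was found in \cite{ABF} for one class of dimension 8 diagrams. Eq.~(\ref{boundR}) shows that it holds for the sum of all diagrams of all dimensions. It cannot be improved, since one heavy singlet and one charged scalar coupled to $e_\mathrm R$ give equality.

\subsection{Constraints on NSIs with left-handed electrons}

Let $r$ be the largest $r_f$ among the charged leptons. We define the vectors
\begin{align}
p_{\alpha\beta}&=\tfrac v2K^{-1/2}\,Y(\ell_\beta,\nu_\alpha)\;,&
w_{\alpha\beta}&=\tfrac v{\sqrt2}K^{-1/2}\,X'(\ell_\beta,\nu_\alpha)\;,\nonumber\\
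k_{\alpha\beta}&=\tfrac v2K^{-1/2}\,Y(\ell_\beta,h_\alpha)\;,&
a_\alpha&=\tfrac v2K^{-1/2}\,Y(\ell_e,n_\alpha)\;.
\end{align}
By Eq.~(\ref{ward2}), $\nu_\alpha$ may be replaced by $-h_\alpha$ in $w_{\alpha\beta}$. Eqs.~(\ref{ward2}) and (\ref{r}) therefore imply
\begin{equation}
p_{\alpha e}=a_\alpha-k_{\alpha e}\;,\quad p_{e\alpha}=-a_\alpha-k_{e\alpha}\;,\quad a_e=0\;,\quad
\|k_{\alpha\beta}\|^2+\|w_{\alpha\beta}\|^2\le r\theta_\alpha^2\;.
\label{rel}
\end{equation}
Eq.~(\ref{C}) becomes $\eps^{e_\mathrm L}_{\alpha\beta}=\ip{w_{\alpha e}}{w_{\beta e}}-\ip{p_{\alpha e}}{p_{\beta e}}$. With $q_\alpha^2=\|p_{\alpha e}\|^2+\|w_{\alpha e}\|^2$, the Cauchy--Schwarz and triangle inequalities give
\begin{equation}
\boxed{\;|\eps^{e_\mathrm L}_{\alpha\beta}|\le q_\alpha q_\beta\;,\qquad q_\alpha\le\|a_\alpha\|+\sqrt r\,\theta_\alpha\;}
\label{boundL}
\end{equation}
In particular $q_e\le\sqrt r\,\theta_e$. At lowest order, the terms quadratic in $a$ are the antisymmetric dimension 6 operator and case II of \cite{ABF}. The terms quadratic in $\theta$ are case I, and the mixed terms are case III. No further mechanism appears at any higher dimension.

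\subsubsection{Bounds from $\mu$ and $\tau$ decays in the presence of cancellations}

If the antisymmetric coupling acts alone, $\|a_\alpha\|$ is bounded by the decay $\ell_\alpha\to e\nu\bar\nu$ for $\alpha=\mu,\tau$. In general other diagrams can cancel its effect on this decay. We now show that the extent of such a cancellation is limited.

The matching which led to Eq.~(\ref{C}) also gives the messenger contribution to the coefficient of $-2\sqrt2G_F(\nu_\alpha^\dagger\bar\sigma^\mu\ell_\alpha)(\ell_e^\dagger\bar\sigma_\mu\nu_e)$. Neutral vectors drop out by Eq.~(\ref{zero}), and the real part of the remainder is
\begin{equation}
\delta_\alpha=\Real\big[\ip{w_{\alpha\alpha}}{w_{ee}}-\ip{p_{\alpha e}}{p_{e\alpha}}\big]\;.
\end{equation}
Let $G_\alpha$ be the Fermi constant extracted from the total rate of $\ell_\alpha\to e\nu\bar\nu$, and let $P=[(1-\theta_\alpha^2)(1-\theta_e^2)]^{1/2}$. For normalised final states along $\nu_\alpha$ and $\bar\nu_e$, the real part of the amplitude, including $W$ exchange, is $P+\delta_\alpha/P$. For negligible electron mass, all other flavours and chiralities add to the rate incoherently. Therefore
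\begin{equation}
\delta_\alpha\le P\left(\frac{G_\alpha}{G_F}-P\right)\simeq\frac{G_\alpha}{G_F}-1+\frac{\theta_\alpha^2+\theta_e^2}{2}\;.
\label{delta}
\end{equation}

Next we eliminate $a_\alpha$ from Eq.~(\ref{rel}), which gives $p_{\alpha e}=-p_{e\alpha}-k_{e\alpha}-k_{\alpha e}$. Taking the scalar product with $p_{\alpha e}$ we obtain the identity
\begin{equation}
q_\alpha^2=\delta_\alpha-\Real\ip{w_{\alpha\alpha}}{w_{ee}}-\Real\ip{p_{\alpha e}}{k_{e\alpha}}
+\Big[\|w_{\alpha e}\|^2-\Real\ip{p_{\alpha e}}{k_{\alpha e}}\Big]\;.
\end{equation}
By Eq.~(\ref{rel}), the second term is at most $r\theta_\alpha\theta_e$ and the third at most $q_\alpha\sqrt r\,\theta_e$. The square bracket is the real scalar product of the pairs $(p_{\alpha e},w_{\alpha e})$ and $(-k_{\alpha e},w_{\alpha e})$, so it is at most $q_\alpha\sqrt r\,\theta_\alpha$. Solving the resulting quadratic inequality gives
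\begin{equation}
\boxed{\;q_\alpha\le\sigma_\alpha+\sqrt{\sigma_\alpha^2+r\theta_\alpha\theta_e+\delta_\alpha}\;,\qquad
\sigma_\alpha=\tfrac12\sqrt r\,(\theta_\alpha+\theta_e)\;}
\label{qmax}
\end{equation}
Apart from $r$, the right-hand side is bounded by measured quantities.

The enhancement allowed by Eq.~(\ref{qmax}) is a physical effect. Suppose that one charged scalar, a mixture of a singlet and a doublet, dominates, so that all the vectors above are collinear. For $a_\alpha=-k_{e\alpha}$ one has $\delta_\alpha=0$, while $|\eps^{e_\mathrm L}_{\alpha\alpha}|$ can be as large as $r(\theta_\alpha+\theta_e)^2$.

\subsection{NSIs from the modified $W$ and $Z$ couplings}\label{sec:WZ}

The $W$ coupling of the light neutrinos is $\ip{n_\alpha}{\hat\nu_\beta}=[(1-\Theta)^{1/2}]_{\alpha\beta}$. Let $z_\alpha$ be the part of $\hat\nu_\alpha$ orthogonal to all $n_\beta$, so that $\ip{z_\alpha}{z_\beta}=\Theta_{\alpha\beta}$. Since $2T_3n_\beta=n_\beta$, the $Z$ coupling relative to its SM value is $1-\zeta$, with $\zeta_{\alpha\beta}=\ip{z_\alpha}{(1-2T_3)z_\beta}$. In neutral matter with neutron density $N_n$, these couplings add to $\tilde\eps$, at first order in $\Theta$,
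\begin{equation}
\tilde\eps^{\,WZ}_{\alpha\beta}=-\tfrac12\big(\Theta_{\alpha e}\delta_{\beta e}+\delta_{\alpha e}\Theta_{e\beta}\big)+\frac{N_n}{2N_e}\,\zeta_{\alpha\beta}\;,\qquad
|\zeta_{\alpha\beta}|\le(1+2t_{\max})\,\theta_\alpha\theta_\beta\;.
\label{WZ}
\end{equation}
Here $t_{\max}$ is the largest $|T_3|$ occurring in the $z_\alpha$. We call the admixture \emph{sterile} if $T_3z_\alpha=0$, as it is in all cases of \cite{ABF}. Then $\zeta=\Theta$, and Eq.~(\ref{WZ}) reduces to the known matter effect of non-unitarity \cite{ABF,Misc}.

\subsection{Numerical constraints on NSIs with matter}

For the numerical values we take all new particles to be heavier than the $Z$ and the admixture to be sterile. We use the data in two ways.

\subsubsection{All contributions present simultaneously}

We need observables which determine $\Theta$ whatever the bosonic messengers are. Semileptonic decays qualify, because any exchange diagram has a vertex with two charged fermions, so that only the $W$ contributes. By (R1), $M_W$ and the effective weak angle measure $\kappa=G_F/G_\mu-1$.

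Unless another source is cited, the following inputs and SM predictions are those compiled in \cite{Fit}.
\begin{itemize}
\item The value $M_W=80.373(11)$ GeV is compared with $80.356(6)\,(1+0.20\kappa)$ GeV. The values $\sin^2\theta_{\rm eff}=0.23148(33)$ and $0.23129(33)$, together with $0.23153(16)$ from \cite{LEP}, are compared with $0.23154(4)\,(1-1.40\kappa)$. The weighted mean is $\kappa=(0.38\pm0.37)\cdot10^{-3}$.
\item The values $|V_{ud}|=0.97373(31)$ and $|V_{us}/V_{ud}|=0.23131(53)$, with CKM unitarity, give $2\kappa-\theta_e^2=(-1.10\pm0.68)\cdot10^{-3}$.
\item The $\mu/e$ coupling ratios $1.0010(9)$ and $0.9978(18)$ from $\pi$ and $K$ decays equal $1-(\theta_\mu^2-\theta_e^2)/2$. They give $\theta_\mu^2-\theta_e^2=(-0.72\pm1.61)\cdot10^{-3}$.
\item The invisible $Z$ width gives $N_\nu=3-2\,\mathrm{Tr}\,\Theta=2.9963(74)$ \cite{JJ}, so that $\mathrm{Tr}\,\Theta=(1.85\pm3.7)\cdot10^{-3}$.
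\item Leptonic decays give $G_\tau/G_\mu=1.0010(14)$.
\end{itemize}
We insert these into Eq.~(\ref{delta}) and use $\theta_e^2+\theta_\tau^2\le\mathrm{Tr}\,\Theta$. The errors of the five items are treated as independent and Gaussian, and each limit is the upper end of the 90\% interval. In units of $10^{-3}$,
\begin{equation}
\begin{aligned}
\theta_e^2&=1.86\pm1.01&&<3.5\;,&\qquad \delta_\mu&\le1.12\pm1.12&&<3.0\;,\\
\theta_\mu^2&=1.14\pm1.90&&<4.3\;,&\qquad \delta_\tau&\le1.55\pm2.35&&<5.4\;,\\
\theta_\tau^2&\le0.0\pm3.8&&<6.3\;.
\end{aligned}
\label{sim}
\end{equation}
Sterility enters here only through $N_\nu$. Without it, the $\tau/\mu$ coupling ratio $0.9964(38)$ from $\tau\to\pi\nu$ and $\pi\to\mu\nu$ still gives $\theta_\tau^2<2.1\cdot10^{-2}$.

\subsubsection{Each contribution constrained separately}

One may instead follow \cite{ABF} and require the neutrino mixing and the antisymmetric coupling each to agree with the data on their own. The general seesaw fit of \cite{Fit} gives $\eta_{ee}<1.4\cdot10^{-3}$, $\eta_{\mu\mu}<1.4\cdot10^{-4}$ and $\eta_{\tau\tau}<8.9\cdot10^{-4}$ at 95\% confidence level. For $\Theta=0$ we have $\delta_\alpha=\|a_\alpha\|^2$, and the first two items above combine to $\kappa=(-0.13\pm0.25)\cdot10^{-3}$. In units of $10^{-3}$,
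\begin{equation}
\theta_e^2<2.8\;,\quad\theta_\mu^2<0.28\;,\quad\theta_\tau^2<1.8\;,\quad\|a_\mu\|^2<0.54\;,\quad\|a_\tau\|^2<3.5\;.
\label{sep}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{|c||c||c|c||c|c|}
\hline
& Ref.~\cite{ABF}, $d=8$ & \multicolumn{2}{c||}{any $d$, separate} & \multicolumn{2}{c|}{any $d$, simultaneous}\\
$\alpha\beta$ & $|\eps^f|/r_f$ & $|\eps^f|/r_f$ & $|\eps^{e_\mathrm L}|$ & $|\eps^f|/r_f$ & $|\eps^{e_\mathrm L}|$\\ \hline\hline
$ee$ & 4.0 & 2.8 & 2.8 & 3.5 & 3.5\\
$e\mu$ & 1.8 & 0.89 & 2.1 & 3.9 & 9.8\\
$e\tau$ & 3.2 & 2.2 & 5.4 & 4.7 & 11\\
$\mu\mu$ & 1.6 & 0.28 & 1.6 & 4.3 & 28\\
$\mu\tau$ & 2.1 & 0.71 & 4.1 & 5.2 & 32\\
$\tau\tau$ & 5.3 & 1.8 & 10 & 6.3 & 37\\ \hline
\end{tabular}
\caption{Upper bounds on the messenger-induced NSIs in units of $10^{-3}$, with $f\neq e_\mathrm L$. The ``separate'' columns use Eq.~(\ref{sep}). The ``simultaneous'' columns use Eq.~(\ref{sim}) and allow all tree-level cancellations. The $e_\mathrm L$ columns are for $r\le1$ and grow at most linearly for larger $r$. The entries follow from inserting individual limits and are not the result of a joint fit.}
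\label{tab}
\end{table}

Table \ref{tab} collects the resulting bounds. The separate limits on $\eps^f/r_f$ are 1.4 to 6 times stronger than those of \cite{ABF}. This numerical gain comes from newer data, while their validity at all dimensions comes from Eq.~(\ref{boundR}). The simultaneous limits have no counterpart in \cite{ABF}. If we add all fermions and Eq.~(\ref{WZ}) in absolute value, with $r\le1$, $r_f\le0.015$ for quarks and $N_n/N_e=1.05$, no entry of $\tilde\eps$ exceeds $1.4\cdot10^{-2}$ (separate) or $4.8\cdot10^{-2}$ (simultaneous).

\subsection{Accompanying NSIs at the source and at the detector}

In semileptonic production and detection the NSI matrix is $-\Theta/2$ at first order. Eq.~(\ref{boundR}) thus bounds the matter NSIs with $e_\mathrm R$ and with quarks by the diagonal NSIs at source and detector. If $\Theta=0$ and $G_\mu=G_\tau=G_F$, Eqs.~(\ref{delta}) and (\ref{qmax}) give $q_\alpha=0$, and all matter NSIs vanish. Under (R1) and (R2), a matter NSI of any dimension therefore requires non-unitary lepton mixing or a modified leptonic decay rate of the $\mu$ or $\tau$.

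\section{Matter NSIs beyond the two restrictions}

\subsection{Case A: Cancellations which hold only at low energy}

In tuned models \cite{GHOW,FL} the interactions of four charged fermions cancel at zero momentum only, so (R1) fails. Derivative operators then remain, as noted in \cite{DS}. We now derive an inequality between this remainder and the NSIs, for any number of messengers and without expanding in their masses.

We keep (R2) and take $\Theta=0$. We assume that the bosonic messengers do not mix with the $W$, the $Z$ or their Goldstone bosons, so that they form complete multiplets. Their mass matrix is otherwise arbitrary. Let $M^2$ be its smallest eigenvalue, let $O$ represent $R_0$, and define
\begin{equation}
\tilde K=O^TKO\;,\qquad B=\tilde K-K\;,\qquad\Delta=\|B\|\;.
\end{equation}
The operator norm $\Delta$ measures the isospin splitting. For a single doublet it is the difference of the two squared masses.

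Let $f=R_0f'\neq e_\mathrm L$, and let $\eps^{\rm ch}_{\alpha\beta}=\pm C_{f'}(\ell_\alpha,\ell_\beta)$ be the coefficient of the partner operator with four charged fermions. By Eq.~(\ref{inv}), $\eps^f_{\alpha\beta}$ is given by the same expression as $\eps^{\rm ch}_{\alpha\beta}$, with $K$ replaced by $\tilde K$. Applying the resolvent identity twice gives
\begin{equation}
\tilde K^{-1}-K^{-1}=-K^{-1}\big(B-B\tilde K^{-1}B\big)K^{-1}\;.
\end{equation}
Since $\tilde K$ and $K$ have the same spectrum, the matrix in brackets has norm at most $\Delta(1+\Delta/M^2)$. It is block diagonal, so the relative sign of scalars and vectors in Eq.~(\ref{C}) does not affect this norm. Hence
\begin{align}
|\eps^f_{\alpha\beta}-\eps^{\rm ch}_{\alpha\beta}|\le\frac{v^2\Delta}{2}\Big(1+\frac{\Delta}{M^2}\Big)\Big[&\|K^{-1}\Gamma(f',\ell_\alpha)\|\,\|K^{-1}\Gamma(f',\ell_\beta)\|\nonumber\\
&+\|K^{-1}X'(f',f')\|\,\|K^{-1}X'(\ell_\alpha,\ell_\beta)\|\Big]\;.
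\end{align}
Each norm is controlled by Eq.~(\ref{D}), because $\|K^{-1}\Gamma\|\le(1+E^2/2M^2)\,\|(K+E^2/2)^{-1}\Gamma\|$. For every energy $E$ we obtain
\begin{equation}
\boxed{\;|\eps^f_{\alpha\beta}-\eps^{\rm ch}_{\alpha\beta}|\le\chi\left[\sqrt{D_{f'\ell_\alpha}D_{f'\ell_\beta}}+\sqrt{D_{f'f'}D_{\ell_\alpha\ell_\beta}}\right]\;}
\label{tuned}
\end{equation}
with
\begin{equation}
\chi=\frac{2\Delta}{E^2}\Big(1+\frac\Delta{M^2}\Big)\Big(1+\frac{E^2}{2M^2}\Big)^2\;.
\end{equation}
The second term in Eq.~(\ref{tuned}) can be dropped if no neutral vector messenger couples to $f'\bar f'$, or if none couples to $\ell_\alpha\bar\ell_\beta$. For a single multiplet, the dependence of NSIs on the mass splitting is known from \cite{BGP}. One scalar doublet whose charged component is the lighter one gives equality as $E\to0$, so the factor $\chi$ is optimal in that limit.

Tuning can set $\eps^{\rm ch}$ to zero, but it cannot remove any contribution to $D$. To illustrate the consequences we drop the second term and compare $D$ with the size of photon exchange between unit charges, ${\cal F}_\gamma=e^2v^2/2E^2$. For $\eps^{\rm ch}=0$,
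\begin{align}
|\eps^{e_\mathrm R}_{\alpha\alpha}|&\le0.34\;D/{\cal F}_\gamma&&(E=200~\text{GeV},\ M\ge500~\text{GeV},\ \sqrt\Delta\le250~\text{GeV})\;,\\
|\eps^{q}_{\alpha\alpha}|&\le4.2\cdot10^{-3}\;D/{\cal F}_\gamma&&(E=1~\text{TeV},\ M\ge1~\text{TeV},\ \sqrt\Delta\le500~\text{GeV})\;.
\end{align}
In the second example, a percent-level NSI with quarks needs a slope in $q\bar q\to\ell^+\ell^-$ of more than twice ${\cal F}_\gamma$. We have not extracted $D$ from data. For Drell--Yan production, the angular moments of \cite{Li} are suited to this task.

\subsection{Case B: Mixing the right-handed electron with a custodial bidoublet}

We finally keep (R1) and let $e_\mathrm R$ violate (R2). Eq.~(\ref{zero}) still holds. The infinitesimal form of Eq.~(\ref{inv}), applied to $Y(e^c,\ell_\alpha)=0$, gives
\begin{equation}
Y(e^c,n_\alpha)=-Y(T_+e^c,\ell_\alpha)\;.
\end{equation}
The state $T_+e^c$ has electric charge 2. With scalar messengers, Eq.~(\ref{boundR}) can therefore be evaded for $e_\mathrm R$ only if a doubly charged lepton exists. The required mixing must also leave the $Z$ coupling of $e_\mathrm R$ unchanged. Custodial symmetry is known to provide this kind of protection \cite{ACDP}, also for leptons \cite{dACS}.

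This leads us to add two vector-like doublets, $\Psi_1=(E^0,E_1^-)$ and $\Psi_3=(E_3^-,E^{--})$, with hypercharges $-1/2$ and $-3/2$, and a singlet scalar $S$ with hypercharge $-1$:
\begin{align}
-{\cal L}={}&M_\Psi(\bar\Psi_1\Psi_1+\bar\Psi_3\Psi_3)+m_S^2|S|^2\nonumber\\
&+\big[\lambda\,(\bar\Psi_{1\mathrm L}H+\bar\Psi_{3\mathrm L}\tilde H)\,e_\mathrm R+y_\alpha\,\bar\Psi_{3\mathrm R}L_\alpha S+\text{H.c.}\big]\;.
\label{model}
\end{align}
The pairs $(\Psi_3,\Psi_1)$ and $(\tilde H,H)$ are bidoublets of SU(2)$_\mathrm L\times{}$SU(2)$_\mathrm R$. This symmetry enforces the common mass $M_\Psi$ and the common coupling $\lambda$. Further mass terms and Yukawa couplings of the new fields are forbidden by lepton number and by a U(1) under which only $e_\mathrm R$, $\Psi_{1,3}$ and $S$ are charged, all equally. This U(1) is broken only by the electron Yukawa coupling.

With $m=\lambda v/\sqrt2$, the mass terms of charge $-1$ are $\sum_{i=1,3}\bar E_{i\mathrm L}(M_\Psi E_{i\mathrm R}+m\,e_\mathrm R)$. The left-handed leptons and the neutrinos do not mix. The light right-handed electron is
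\begin{equation}
\hat e_\mathrm R=\sqrt{1-2\xi^2}\;e_\mathrm R-\xi\,(E_{1\mathrm R}+E_{3\mathrm R})\;,\qquad
\xi^2=\frac{m^2}{M_\Psi^2+2m^2}\;.
\end{equation}
Its mean isospin is $\xi^2(-\tfrac12+\tfrac12)=0$, so its $Z$ coupling is standard for every $\xi$. The $W$ and the Higgs boson connect it only to heavy states. The coupling of $S$ reads $y_\alpha(\bar E_{3\mathrm R}\nu_\alpha+\overline{E^{--}_\mathrm R}\,\ell_\alpha)S$, and its only part with two light fermions is $-\xi y_\alpha\bar{\hat e}_\mathrm R\nu_\alpha S$.

Restriction (R1) therefore holds exactly, at all momenta. In addition $\Theta=0$, and the charged-current processes used to produce and detect neutrinos are unchanged. Nevertheless Eq.~(\ref{C}) gives
\begin{equation}
\boxed{\;\eps^{e_\mathrm R}_{\alpha\beta}=\xi^2\,\frac{v^2\,y_\alpha^*y_\beta}{4m_S^2}\;}
\label{result}
\end{equation}
This has the form of Eq.~(\ref{boundR}), with the neutrino mixing replaced by $\xi$. None of the observables of section 4 constrains $\xi$ at tree level. Dimension 8 diagrams with fermionic messengers are contained in the classifications \cite{GHOW,HS}. The point of Eq.~(\ref{model}) is that the accompanying dimension 6 correction to the $Z$ coupling cancels by symmetry.

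For $\lambda=2$ and $M_\Psi=1.6$ TeV we find $\xi^2=0.043$. At equal $y_\tau/m_S$, the resulting $\eps^{e_\mathrm R}_{\tau\tau}$ is 24 times the separate bound of table \ref{tab} and 7 times the simultaneous one. It equals $0.043$ for $v|y_\tau|/2m_S=1$, and it is still $0.013$ for $m_S=450$ GeV and $y_\tau=2$. Restriction (R2) thus cannot be dropped from section 4.

These are tree-level statements. Hypercharge and $y_\alpha$ break SU(2)$_\mathrm R$, so loops will shift the $Z$ coupling of the electron. We estimate the shift as $\xi^2/16\pi^2\simeq3\cdot10^{-4}$ times $g'^2$ or $|y|^2$ and a logarithm, which is near the LEP sensitivity. Searches for sleptons and vector-like leptons apply to $S$ and $\Psi$. We have not carried out the one-loop and collider analysis that would determine the largest viable value of Eq.~(\ref{result}).

\section{Conclusions}

We have bounded the NSIs with matter which heavy particles can generate at tree level, without truncating the operator expansion and without excluding cancellations. If the charged fermions have their SM amplitudes and SU(2)$_\mathrm L$ quantum numbers, only two sources of NSIs exist at any dimension. One is the mixing of neutrinos with heavy neutral fermions, and the other is a flavour-antisymmetric coupling of charged scalars. Eqs.~(\ref{boundR}), (\ref{boundL}) and (\ref{qmax}) bound their combined effect. For sterile mixing and messenger interactions of at most Fermi strength, the change of the matter potential stays below 5\% even if all cancellations are allowed (cf.\ table \ref{tab}).

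We have also examined what happens beyond each restriction. Cancellations between bosonic messengers can hide the interactions of four charged fermions at low energy. For $e_\mathrm R$ and for quarks, Eq.~(\ref{tuned}) then sets a minimum size for their effect on angular distributions at high energy. Mixing of the right-handed electron, in contrast, can be hidden in these amplitudes at all energies by custodial symmetry. The model of Eq.~(\ref{model}) gives percent-level matter NSIs without tree-level tuning, without non-unitarity and without charged-current NSIs at source or detector.

As in \cite{ABF}, the bounds of section 4 depend on the strength $r_f$ of the interactions of the heavy neutral fermions. Eq.~(\ref{tuned}) does not cover left-handed electrons, and its second term can involve amplitudes which are not accessible to experiment. Loop effects \cite{BBF} and light mediators \cite{FS} lie outside our analysis. Within its scope, a matter NSI with right-handed electrons above our bounds would point to new effects in $e^+e^-$ annihilation or to the mixing of charged fermions with exotic ones. Both can be searched for at colliders.

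\end{document}
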